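\documentclass[leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\sW}{{\mathcal W}}

\begin{document}
\title{The $qx+1$ Semigroup and the Wooley Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For odd $q\ge 3$, let $\sS_q$ be the multiplicative semigroup generated by
$2$ and the fractions $\frac{2n}{qn+1}$ with $n\ge 1$ odd. We prove that
$\sS_q$ consists of all positive rationals with denominator prime to $q$.
This was known for $q=3$ and $q=5$. We also show that the shortest
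representation of an integer $n$ has $\log_2 n+O((\log n)^{1/2+\epsilon})$
factors, and that all but finitely many positive integers prime to $3$ are
products of the fractions $\frac{3k+2}{2k+1}$ alone. The last result answers
three questions of Lagarias. These statements follow from a local-global
principle for the semigroup generated by the ratios $\frac{an+b}{An+B}$.
\end{abstract}

\maketitle

%
%
\section{Introduction}

Let $q\ge 3$ be odd. The $qx+1$ function is defined on the positive
integers by
\begin{equation}\label{eq11}
T_q(n)=\left\{\begin{array}{ll}
\frac n2 & \mbox{if $n$ is even},\\[2pt]
\frac{qn+1}{2} & \mbox{if $n$ is odd}.
\end{array}\right.
\end{equation}
Whether every orbit of $T_3$ contains $1$ is the $3x+1$ problem, which is
open; see \cite{La85}. For larger $q$ the answer is usually negative. The
orbit of $13$ under $T_5$ is a cycle avoiding $1$, and Franco and Pomerance
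\cite{FP95} showed that for almost all odd $q$ some orbit avoids $1$.

The {\em $qx+1$ semigroup} $\sS_q$ is the multiplicative semigroup
generated by the ratios $n/T_q(n)$, $n\ge1$. If the orbit of $n$ contains
$1$, then a telescoping product puts $n$ in $\sS_q$. This led Farkas
\cite{Fa05} to the weak $3x+1$ conjecture, which is the case $q=3$ of the
following statement.

\medskip
\noindent{\bf Weak $qx+1$ Conjecture.} {\em All positive integers lie in
$\sS_q$.}
\medskip

Applegate and Lagarias \cite{AL06} proved the case $q=3$, and identified
$\sS_3$ with the set of positive rationals whose denominator is prime to
$3$. Caraiani \cite{Ca10} formulated a weak $qx+1$ conjecture for prime $q$
and proved the corresponding results for $q=5$. Our first result determines
$\sS_q$ for every $q$. It also gives the asymptotic length of a shortest
representation.

\begin{theorem}\label{th1}
Let $q\ge3$ be odd. Then $\sS_q$ is the set of positive rationals whose
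denominator in lowest terms is prime to $q$. The least number of generators
whose product is a given integer $n\ge3$ is
$$
\log_2 n+O\big((\log n)^{1/2}(\log\log n)^{11}\big).
$$
Both assertions remain true if finitely many generators other than $2$ are
discarded. The implied constant depends only on $q$ and the discarded set.
\end{theorem}

We obtain this from a result about a much smaller semigroup. Let $\sW_q^0$
be generated by the ratios $T_q(n)/n$ with $n$ odd. All of these exceed
$q/2$, so a representation of $x$ in $\sW_q^0$ has at most
$\log x/\log (q/2)$ factors. Lagarias \cite{La06} called
$$
\sW_3^0=\Big\langle \frac21,\ \frac53,\ \frac85,\ \frac{11}7,\ \dots\Big\rangle
$$
the {\em Wooley semigroup}, and its integer members the {\em Wooley
integers}. No Wooley integer is divisible by $3$. He showed that $20$ is a
Wooley integer while $5$ and $10$ are not. The theorem of \cite{AL06}
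implies that for each prime $p\ne3$ there is a least $e(p)\ge0$ such that
$2^{e(p)}p$ is a Wooley integer. The following problems are posed in
\cite[\S4]{La06}, where it is suggested that $e(p)$ is unbounded.

\medskip
\noindent{\bf Wooley Integer Problems.} {\em Do the Wooley integers factor
uniquely into irreducibles? How does $e(p)$ behave? How many Wooley
integers are there up to $X$?}
\medskip

For a positive rational $x=u/v$ in lowest terms, define the {\em height}
$h(x)=\log (uv)$, and put
$$
\Phi(x)=(h(x)+3)^{1/2}\big(\log (h(x)+3)\big)^{11}.
$$
Note that $h(xx')\le h(x)+h(x')$ and $|\log x|\le h(x)$.

\begin{theorem}\label{th2}
For each odd $q\ge3$ there is a constant $C$ such that a positive rational
$x=u/v$ in lowest terms with $\log x\ge C\Phi(x)$ lies in $\sW_q^0$ if and
only if $u$ is prime to $q$ and $v$ is odd.

In particular, all but finitely many positive integers prime to $3$ are
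Wooley integers. There are $\frac23X+O(1)$ Wooley integers up to $X$, we
have $e(p)=0$ for all large primes $p$, and unique factorization fails for
the Wooley integers.
\end{theorem}

Both theorems come from a general local-global principle. Let $a,A\ge1$ and
$b,B$ be integers with
\begin{equation}\label{eq12}
\gcd(a,b)=\gcd(A,B)=1,\qquad \Delta:=aB-Ab\ne0,
\end{equation}
and write $R(n)=\frac{an+b}{An+B}$. Let $D$ be the largest divisor of
$|\Delta|$ all of whose prime factors divide $\gcd(a,A)$. Let $\sL$ be the
set of positive rationals $u/v$, in lowest terms, such that
\begin{equation}\label{eq13}
\gcd(u,a)=\gcd(v,A)=1,\qquad uB^k\equiv vb^k\pmod D\ \mbox{ for some }k\ge1 .
\end{equation}

\begin{theorem}\label{th3}
Assume \eqref{eq12}, and suppose that $an+b>An+B>0$ for all $n\ge n_0$. Let
$\Sigma$ be the multiplicative semigroup generated by
$\{R(n):n\ge n_0\}$. Then $\Sigma\subseteq\sL$, and there is a constant
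$C=C(a,b,A,B,n_0)$ such that $\Sigma$ contains every $x\in\sL$ with
$\log x\ge C\Phi(x)$.
\end{theorem}

The {\em group} generated by the $R(n)$ was studied by Elliott \cite{El85}.
It was determined by Elliott and Kish \cite{EK17,EK19}, using Tao's theorem
\cite{Ta16} on correlations of multiplicative functions. We use their
result, which is stated in \S4. The work of this paper is to dispense with
inverses and to make the number of factors small compared with the height.
The only other results needed are the prime number theorem for a fixed
modulus and the Brun--Titchmarsh inequality.

The idea of inserting multipliers into the iteration is taken from
\cite{AL06}, and smooth numbers are used in both \cite{AL06} and
\cite{La06}. In those papers an auxiliary integer must first be shown to
lie in the appropriate semigroup, and the induction starts from
certificates found by computer. Here the auxiliary integers are chosen so
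that their prime factors almost entirely cancel, and no certificates are
needed.

In \S2 we construct an iteration that decreases almost all integers
quickly, and then remove the exceptions. In \S3 we arrange the cancellation
and obtain short products. In \S4 we treat the congruence conditions and
prove the three theorems.

%
%
\section{Iterations with Smooth Multipliers}

In this section and the next we fix distinct positive integers
$\alpha,\beta$ such that $\alpha$, $\beta$ and $\alpha-\beta$ have the same
prime divisors. Let $G$ be the group of positive rationals whose numerator
and denominator are prime to $\alpha$, and put
$$
g(t)=\frac{1+\alpha t}{1+\beta t}\in G\qquad(t=0,1,2,\dots).
$$
Implied constants, and the meaning of ``large'', depend only on $\alpha$
and $\beta$. Note that $g(0)=1$ and $|\log g(t)|\ll1$.

A step of our iteration multiplies an integer $z$ by some $m$, passes from
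$1+\alpha t$ to $1+\beta t$ or the reverse, and divides by some $d$ much
larger than $m$. A given pair $(m,d)$ applies to only one residue class of
$z$. We shall allow so many pairs that these classes cover the integers
prime to $\alpha$ almost evenly.

The parameters are a large real number $y$, a real number $Y$, and positive
integers $r,K$, subject to
\begin{equation}\label{eq21}
Y\ge4\alpha^2\beta^2y,\qquad K\le\frac{y}{2\log y},\qquad
\delta:=\frac{r\sqrt Y}{K}\le\frac14 .
\end{equation}
These conditions imply $r\le K/2$ and $\delta^2\ge1/Y$. We put
$$
\Lambda=\frac r2\log\frac Yy,\qquad Z=(2Y)^{3r}.
$$
By the prime number theorem for progressions, we may fix sets of primes
$\sA_0\subset(y,2y]$ and $\sB_0\subset(Y,2Y]$, each with at least $K$
elements, and each with equally many elements in every reduced class modulo
$\alpha\beta$.

A {\em supply} is a pair of $K$-element sets of primes $\sA\subset(y,2y]$
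and $\sB\subset(Y,2Y]$. Its {\em multipliers} and {\em divisors} are the
integers
$$
m=p_1p_2\cdots p_r,\qquad d=\ell_1\ell_2\cdots\ell_r ,
$$
where $p_1\in\sA_0$ and $\ell_1\in\sB_0$, the primes $p_2,\dots,p_r$ are
distinct elements of $\sA$, and $\ell_2,\dots,\ell_r$ are distinct elements
of $\sB$. We call $p_1$ and $\ell_1$ the {\em leading primes}. All
estimates below are uniform in the supply.

We make $m$ and $d$ random by choosing the two tuples of primes uniformly
and independently. Then $m$ and $d$ are coprime, and each is uniformly
distributed over the reduced classes modulo $\alpha\beta$. Since
$K-r\ge K/2$, both tuples have the following property.
\begin{itemize}
\item[$(*)$] Any $s$ specified entries take a prescribed $s$-tuple of
values with probability at most $(2/K)^s$, even after conditioning on the
other entries.
\end{itemize}

Let $\chi(z)=\alpha/\phi(\alpha)$ if $\gcd(z,\alpha)=1$, and $\chi(z)=0$
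otherwise. Even covering is proved by a second moment computation, in the
spirit of the Tur\'an--Kubilius inequality.

\begin{lemma}\label{lem21}
Let $(\mu,\nu)$ be $(\alpha,\beta)$ or $(\beta,\alpha)$, and let $(e,f)$ be
the random pair $(m,d)$ or $(d,m)$. Put $\xi(z)=\mu f$ if there is an
integer $t$ with $ez=1+\mu t$ and $f\mid 1+\nu t$, and put $\xi(z)=0$
otherwise. Then $F(z):=\EE\,\xi(z)$ satisfies
$$
\sum_{Z<z\le X}\frac{|F(z)-\chi(z)|}{z}\ll\delta\log X\qquad(X\ge Z).
$$
\end{lemma}

\begin{proof}
The integers $e,f,\mu$ are pairwise coprime, and $\nu(\nu-\mu)$ is prime to
$f$. The function $\xi$ is supported on the solutions of
$$
ez\equiv1\pmod\mu,\qquad \nu ez\equiv\nu-\mu\pmod f ,
$$
which form one class modulo $\mu f$. Thus $\xi$ has mean value $1$ over
$z\in\ZZ$, while $\xi\chi$ and $\chi^2$ both have mean value
$\mu/\phi(\mu)$.

Let $(e',f')$ be an independent copy of $(e,f)$, with associated function
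$\xi'$, and put $\gamma=\gcd(f,f')$. The supports of $\xi$ and $\xi'$ meet
exactly when $e\equiv e'\pmod{\mu\gamma}$, and in that case $\xi\xi'$ has
mean value $\mu\gamma$. The mean value of $(F-\chi)^2$ is therefore
\begin{equation}\label{eq22}
\EE\big[\mu\gamma\,\mathbf 1_{e\equiv e'\ (\mu\gamma)}\big]-\frac{\mu}{\phi(\mu)}
\le\mu\,\EE\big[\gamma\,\mathbf 1_{\gamma>1}\,\mathbf 1_{e\equiv e'\ (\gamma)}\big].
\end{equation}
Here we used that $(e,e')$ is independent of $\gamma$, and that
$e\equiv e'\pmod\mu$ has probability $1/\phi(\mu)$.

Suppose that $\gamma$ has $s$ prime factors, counted with multiplicity,
where $1\le s\le r$. Then at least $s$ entries of the tuple defining $f$
divide $f'$. By $(*)$ this has probability at most
$$
\binom rs r^s\Big(\frac2K\Big)^s\le\frac1{s!}\Big(\frac{2r^2}K\Big)^s .
$$
Now fix such a $\gamma$, fix $e'$, and fix all but the first $s$ entries of
the tuple defining $e$. The congruence $e\equiv e'\pmod\gamma$ confines the
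product of those $s$ entries to one class modulo $\gamma$. Both this
product and $\gamma$ are at most $(2Y)^s$, so the product has at most
$2(2Y)^s/\gamma$ possible values. Each value comes from at most $s!$
tuples. By $(*)$ the congruence has probability at most
$2\,s!\,(4Y/K)^s/\gamma$. Hence \eqref{eq22} is at most
$$
2\mu\sum_{s\ge1}\Big(\frac{8r^2Y}{K^2}\Big)^s
=2\mu\sum_{s\ge1}(8\delta^2)^s\ll\delta^2 .
$$

To pass to a finite interval, write
$(F-\chi)^2=\EE[(\xi-\chi)(\xi'-\chi)]$. The function inside the
expectation is a linear combination of $O(1)$ indicator functions of
residue classes, with coefficients $O((2Y)^{2r})$. Since
$(2Y)^{2r}\le Z/Y\le\delta^2Z$, for $V\ge Z$ we obtain
$$
\sum_{V<z\le2V}(F(z)-\chi(z))^2\ll\delta^2V+(2Y)^{2r}\ll\delta^2V .
$$
Apply the Cauchy--Schwarz inequality on each of the $O(\log X)$ dyadic
intervals needed to cover $(Z,X]$.
\end{proof}

Now take two supplies with the same parameters, called the {\em plus} and
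{\em minus} supplies. For positive integers $z,z'$, we say that there is a
plus or minus {\em step} from $z$ to $z'$ if, for some integer $t\ge0$ and
some multiplier $m$ and divisor $d$ of the corresponding supply,
\begin{align*}
mz&=1+\alpha t,\quad dz'=1+\beta t&&\mbox{(plus step)},\\
mz&=1+\beta t,\quad dz'=1+\alpha t&&\mbox{(minus step)}.
\end{align*}
In the two cases we have, respectively,
\begin{equation}\label{eq23}
z=g(t)\,\frac dm\,z',\qquad\qquad \frac1z=g(t)\,\frac md\,\frac1{z'} .
\end{equation}
In either case $z'$ is prime to $\alpha$, and \eqref{eq21} gives
\begin{equation}\label{eq24}
z'\le\alpha\beta\,(2y/Y)^r z\le\exp(-\Lambda)\,z .
\end{equation}

Let $\sE^+$ be the set of integers $z>Z$, prime to $\alpha$, from which no
chain of plus steps leads to an integer $\le Z$. Define $\sE^-$ in the same
way with minus steps. These exceptional sets are sparse.

\begin{lemma}\label{lem22}
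For $X\ge Z$ we have
$$
\sum_{z\in\sE^\pm,\ z\le X}\frac1z\ll\frac{\delta(\log X)^2}{\Lambda}.
$$
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $\sE^+$. Call the sum $S(X)$. Let $F_1$ be
the function of Lemma~\ref{lem21} for $(\mu,\nu,e,f)=(\alpha,\beta,m,d)$,
and let $F_2$ be the function for $(\beta,\alpha,d,m)$.

A plus step from $z\in\sE^+$ must end at some $z'\in\sE^+$. For fixed
$(m,d)$ the map $z\mapsto z'$ is injective. Since $t\gg Z$, we have
$$
\frac{\alpha d}{z}=\frac{md}{t+1/\alpha}
=\big(1+O(1/Z)\big)\frac{md}{t+1/\beta}
=\big(1+O(1/Z)\big)\frac{\beta m}{z'} .
$$
Sum this over the steps that start in $\sE^+\cap[1,X]$, and average over
$(m,d)$. By \eqref{eq24} we get
$$
\sum_{z\in\sE^+,\ z\le X}\frac{F_1(z)}z\le\big(1+O(1/Z)\big)
\sum_{z'\in\sE^+,\ z'\le X\exp(-\Lambda)}\frac{F_2(z')}{z'} .
$$
The function $\chi$ is a positive constant on $\sE^+$, and $1/Z\le\delta$.
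So Lemma~\ref{lem21} gives
$$
S(X)\le S(X\exp(-\Lambda))+O(\delta\log X).
$$
As $\Lambda\le\log Z$, at most $(\log X)/\Lambda$ applications of this
inequality bring the argument into the range $X\le Z$, where $S$ vanishes.
\end{proof}

We cannot expect the iteration to succeed from every starting point;
compare the class $-1\pmod{2^j}$ in \cite[\S2]{AL06}. Instead we express an
arbitrary integer in terms of four typical ones. Density arguments for
product representations appear earlier in \cite{BE99} and
\cite[\S3]{La06}.

\begin{lemma}\label{lem23}
There is a constant $c_1>0$ with the following property. Let $n$ be a large
integer prime to $\alpha$, and let $\sE$ be a set of positive integers with
$$
S:=\sum_{z\in\sE,\ z\le n^6}\frac1z\le c_1\frac{\log n}{\log\log n}.
$$
Then each of $n$ and $1/n$ has the form $g(t)\,z_1z_2/(z_3z_4)$, where the
$z_i$ are positive integers $\le n^6$, prime to $\alpha$ and not in $\sE$.
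\end{lemma}

\begin{proof}
Interchanging $\alpha$ and $\beta$ inverts $g(t)$, so it suffices to treat
$n$.

Call a prime $p\in(n^2,n^3]$ {\em good} if there is a positive integer
$j\le n$, prime to $\alpha$, with $j\notin\sE$ and $pj\notin\sE$. A product
$pj$ of this shape determines $p$, and the sum of $1/p$ over all primes in
$(n^2,n^3]$ is $\log\frac32+o(1)<1$. Hence
$$
\sum_{p\ {\rm not\ good}}\frac1p\sum_{j\le n,\ \gcd(j,\alpha)=1}\frac1j\le2S .
$$
The inner sum is $\gg\log n$. So for large $n$ the sum of $1/p$ over good
primes is at least $\frac13$.

Consider the pairs $(p,t)$ with $p$ good, $n^5<t\le n^6$,
$n\mid1+\alpha t$ and $p\mid1+\beta t$. Give such a pair the weight $1/t$.
For each $p$, the integer $t$ runs over one class modulo $np\le n^4$. The
total weight is therefore $\gg(\log n)/n$. To each pair attach the integers
$$
z=\frac{1+\alpha t}{n},\qquad z'=\frac{1+\beta t}{p},
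$$
which are prime to $\alpha$ and at most $n^6$.

The value of $z$ determines $t\asymp nz$. It leaves at most three choices
for $p$, because $1+\beta t<n^8$. So the pairs with $z\in\sE$ have total
weight $O(S/n)$.

The values of $z'$ and $p$ determine $t\asymp pz'$. Also
$\alpha pz'\equiv\alpha-\beta\pmod n$, and $\alpha-\beta$ is prime to $n$.
Thus $z'$ confines $p$ to one reduced class modulo $n$. By the
Brun--Titchmarsh inequality \cite{MV73}, such a class contains at most
$2V/(\phi(n)\log(V/n))$ primes up to $V$, for any $V>n$. By partial
summation, the sum of $1/p$ over its primes in $(n^2,n^3]$ is
$\ll1/\phi(n)\ll(\log\log n)/n$. So the pairs with $z'\in\sE$ have total
weight $O(S(\log\log n)/n)$.

If $c_1$ is small enough, some pair has $z,z'\notin\sE$. With $j$ as in the
definition of a good prime, we then have
$$
n=g(t)\,\frac{z'\cdot pj}{z\cdot j},
$$
as required.
\end{proof}

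Combining the last two lemmas gives a descent with no exceptions.

\begin{lemma}\label{lem24}
There is a constant $c_2>0$ with the following property. Assume
\eqref{eq21}, and let $N\ge3$ satisfy
\begin{equation}\label{eq25}
\delta N\log N\le c_2\Lambda .
\end{equation}
Let any plus and minus supplies be given, and let $n$ be a positive integer
prime to $\alpha$ with $\log n\le N$. Then each of $n$ and $1/n$ has the
form
$$
u\,g(t_0)\prod_{i=1}^k g(t_i)\Big(\frac{d_i}{m_i}\Big)^{\epsilon_i},
\qquad k\le\frac{24N}{\Lambda},\qquad u\in G,\quad h(u)\le4\log Z .
$$
Here $\epsilon_i=\pm1$, and $m_i,d_i$ are a multiplier and a divisor of the
supply with sign $\epsilon_i$.
\end{lemma}

\begin{proof}
If $n\le Z$, take $k=t_0=0$. Otherwise $n$ is large. By Lemma~\ref{lem22}
and \eqref{eq25}, the set $\sE=\sE^+\cup\sE^-$ satisfies
$$
\sum_{z\in\sE,\ z\le n^6}\frac1z\ll\frac{\delta N\log n}{\Lambda}
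\le c_2\frac{\log n}{\log\log n}.
$$
So Lemma~\ref{lem23} applies if $c_2$ is small. Bring $z_1,z_2$ down to
integers $\le Z$ by plus steps, and bring $z_3,z_4$ down by minus steps. By
\eqref{eq24} each of the four chains has at most $6N/\Lambda$ steps. The
identities \eqref{eq23} give the stated form.
\end{proof}

%
%
\section{Short Products}

The representations in Lemma~\ref{lem24} contain few factors $g(t)$, but
they also contain the unwanted fractions $d_i/m_i$. To remove these we use
the lemma twice. The first use splits a rational number into many pieces of
moderate size. In the second we treat the pieces one at a time, always
supplying the primes that have been used least so far. The unwanted
fractions then multiply to nearly a power of a single number, and a
comparison of sizes shows that the exponent is small.

\begin{lemma}\label{lem31}
Let $x\in G$ have large height $L=h(x)$, and suppose that
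$|\log x|\le\sqrt L$. Then
$$
x=x'\prod_{i=1}^kg(t_i),\qquad k\ll\sqrt L\,(\log L)^{11},\qquad
x'\in G,\quad h(x')\ll\frac{L}{\log L}.
$$
\end{lemma}

\begin{proof}
Put
$$
\lambda=\log L,\qquad r_0=\lfloor\sqrt L/\lambda^{11}\rfloor,\qquad
N_0=r_0\lambda^3 .
$$

{\em Splitting into pieces.} Take
$$
y=\exp(N_0/2),\quad Y=\exp(3N_0/4),\quad r=1,\quad
K=\lfloor\exp(7N_0/16)\rfloor,\quad N=L .
$$
Then $\delta\ll\exp(-N_0/16)$, $\Lambda=N_0/8$ and $\log Z\ll N_0$. So
\eqref{eq21} and \eqref{eq25} hold for large $L$. Apply Lemma~\ref{lem24},
with any supplies, to the numerator of $x$ and to the reciprocal of its
denominator. This expresses $x$ as the product of an element of $G$ of
height $O(N_0)$, of $O(L/N_0)$ factors $g(t)$, and of pieces
$$
n_1^{\pm1},\dots,n_J^{\pm1},\qquad J\ll L/N_0 .
$$
Each $n_j$ is a prime not dividing $\alpha$, and $\log n_j\le N_0$.

\smallskip
{\em Treating the pieces.} From now on take
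$$
y=L/\lambda^5,\quad Y=4\alpha^2\beta^2y,\quad r=r_0,\quad
K=\lfloor L/\lambda^9\rfloor,\quad N=N_0 .
$$
Then $\delta\ll\lambda^{-9/2}$, $\Lambda\asymp r_0$ and
$\log Z\ll r_0\lambda$. Hence $\delta N\log N/\Lambda\ll\lambda^{-1/2}$,
and \eqref{eq21} and \eqref{eq25} hold again.

We apply Lemma~\ref{lem24} to the pieces in $J$ successive rounds, with
supplies to be specified below. Each round produces at most
$I:=24N_0/\Lambda\ll\lambda^3$ fractions $(d/m)^{\pm1}$. Let $k_+$ and
$k_-$ be the total numbers of fractions with exponent $+1$ and $-1$. Let
$k$ be the total number of factors $g(t)$, including those from the
splitting. Whatever supplies are used,
\begin{equation}\label{eq31}
k_+,\ k_-,\ k\ \ll\ L/r_0\ \ll\ \sqrt L\,\lambda^{11}.
\end{equation}
The factors $u$ from all uses of Lemma~\ref{lem24}, together with the
leading primes of all the fractions produced in the rounds, have total
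height
\begin{equation}\label{eq32}
\ll N_0+Jr_0\lambda+(k_++k_-)\lambda\ll L/\lambda^2 .
\end{equation}

\smallskip
{\em Choosing the supplies.} Fix sets of primes $\sA^*\subset(y,2y]$ and
$\sB^*\subset(Y,2Y]$, each of size
$$
P=\lfloor y/(2\log y)\rfloor\asymp L/\lambda^6 .
$$
For $p\in\sA^*\cup\sB^*$, let $c_+(p)$ count the occurrences of $p$ so far
as a non-leading prime in a fraction with exponent $+1$. Define $c_-(p)$
likewise for exponent $-1$. In each round, the supply with sign $\pm$
consists of $K$ elements of $\sA^*$ with the smallest values of $c_\pm$,
and $K$ elements of $\sB^*$ with the smallest values of $c_\pm$.

Let $c$ be one of the functions $c_\pm$, restricted to one of the sets
$\sA^*,\sB^*$. Let $\tau$ be its $K$th smallest value, counted with
multiplicity. In a round, only values that are at most $\tau$ can change.
Each grows by at most $I$, since the non-leading primes of one fraction are
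distinct. As $\tau$ never decreases, the bound $\max c\le\tau+I$ holds at
all times.

At the end, the values of $c$ sum to $(r_0-1)k_\pm\ll L$. Fewer than
$K\le P/2$ of them are below $\tau$. Thus $\tau\ll L/P$, and
$$
\sum_p|c(p)-\tau|\le PI+K\tau\ll L/\lambda^3 .
$$
In particular the average of $c$ differs from $\tau$ by
$O(L/(P\lambda^3))$. Put $e_\pm=\lfloor(r_0-1)k_\pm/P\rfloor$. This is the
integer part of the average of $c_\pm$, both on $\sA^*$ and on $\sB^*$.
Therefore
\begin{equation}\label{eq33}
\sum_{p\in\sA^*\cup\sB^*}|c_\pm(p)-e_\pm|\ll L/\lambda^3 .
\end{equation}

\smallskip
{\em Comparing sizes.} Let
$$
w=\prod_{\ell\in\sB^*}\ell\Big/\prod_{p\in\sA^*}p,\qquad e=e_+-e_- .
$$
Every prime here has logarithm $O(\lambda)$. So \eqref{eq32} and
\eqref{eq33} give
$$
x=u^*w^e\prod_{i=1}^kg(t_i),\qquad h(u^*)\ll L/\lambda^2 .
$$
Since $Y\ge4y$, we have $\log w\ge P\log2$. Taking logarithms and using
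\eqref{eq31}, we find
$$
|e|P\ll|\log x|+h(u^*)+k\ll L/\lambda^2 .
$$
Hence $h(w^e)\ll|e|P\lambda\ll L/\lambda$, and we may take $x'=u^*w^e$.
\end{proof}

Repeated use of Lemma~\ref{lem31} leads into a finite set. That finiteness
is enough to make the factors $g(t)$ invertible.

\begin{lemma}\label{lem32}
Let $\rho\in G$ with $\rho>1$, and let $\Gamma$ be the group generated by
$\rho$ and all the $g(t)$. Then every $x\in\Gamma$ has the form
$$
x=\rho^e\prod_{i=1}^kg(t_i),\qquad e\in\ZZ,\qquad 0\le k\ll\Phi(x).
$$
The implied constant depends only on $\alpha$, $\beta$ and $\rho$.
\end{lemma}

\begin{proof}
Let $L_0$ be a large constant, and let $\sF$ be the finite set of elements
of $G$ of height less than $L_0$. Given any $x\in G$, divide it by a power
of $\rho$ to obtain $x_0\in[1,\rho)$. Then $h(x_0)\ll h(x)+1$.

If $x_0\notin\sF$, apply Lemma~\ref{lem31} to it. The resulting $x'$
satisfies $|\log x'|\ll1+k$. Dividing $x'$ by a power of $\rho$ therefore
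gives $x_1\in[1,\rho)$ with
$$
h(x_1)\le h(x')+O(1+k)\le\tfrac12h(x_0).
$$
Repeat until $\sF$ is reached. The bounds for the numbers of factors at the
successive stages decrease geometrically. So every $x\in G$ can be written
as
\begin{equation}\label{eq34}
x=f\rho^e\prod_{i=1}^kg(t_i),\qquad f\in\sF,\quad e\in\ZZ,\quad k\ll\Phi(x).
\end{equation}

Let $\sM$ be the semigroup generated by $\rho$, $\rho^{-1}$ and the $g(t)$.
We claim that $\sM=\Gamma$. Write $x\succeq x'$ when $x/x'\in\sM$. This
relation is reflexive and transitive. The finite set $\sF$ has a minimal
element $f$, in the sense that $f\succeq f'$ with $f'\in\sF$ implies
$f'\succeq f$. Let $\sigma\in\sM$. By \eqref{eq34} there is some
$f'\in\sF$ with $f/\sigma\succeq f'$. Since $f\succeq f/\sigma$, we have
$f\succeq f'$, and hence $f'\succeq f$. Thus $f/\sigma\succeq f$, which
says that $1/\sigma\in\sM$. This proves the claim.

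If $x\in\Gamma$, the factor $f$ in \eqref{eq34} lies in
$\sF\cap\Gamma=\sF\cap\sM$. Fix a representation in $\sM$ for each element
of this finite set, and substitute it in \eqref{eq34}.
\end{proof}

%
%
\section{Completion of Proofs}

We return to the setting of Theorem~\ref{th3}, and constants may now depend
on $a,b,A,B,n_0$. Write $v_p$ for the $p$-adic valuation. The first
condition in \eqref{eq13} says that $v_p(x)\le0$ for $p\mid a$ and
$v_p(x)\ge0$ for $p\mid A$. The integers $b$ and $B$ are prime to $D$, and
$$
(an+b)B-(An+B)b=\Delta n .
$$
It follows that $\sL$ is closed under multiplication and contains every
$R(n)$ with $n\ge n_0$. Hence $\Sigma\subseteq\sL$.

For $M\ge1$, let $U_M$ be the group of positive rationals $u/v$ with
$\gcd(uv,M)=1$ and $u\equiv v\pmod M$. We first show that \eqref{eq13}
accounts for all the congruence obstructions.

\begin{lemma}\label{lem41}
Fix $M\ge1$. For each $x\in\sL$ there is a $\sigma\in\Sigma$ with
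$$
x/\sigma\in U_M,\qquad \log\sigma\ll1,\qquad h(\sigma)\ll h(x)+1 .
$$
The implied constants may depend on $M$.
\end{lemma}

\begin{proof}
We may take the exponent $k$ in \eqref{eq13} to satisfy
$2\le k\le\phi(D)+1$. Let $p$ be a prime dividing $M$. We claim that
\begin{equation}\label{eq41}
x=w_1\cdots w_k,\qquad w_i=R(\nu_i),\quad\nu_i\in\ZZ_p,\qquad
|v_p(w_i)|\le|v_p(x)|+k .
\end{equation}
If $a\ne Aw$, the equation $w=R(\nu)$ has the solution
$\nu=(Bw-b)/(a-Aw)$. We check that $\nu\in\ZZ_p$ in four cases.
\begin{enumerate}
\item If $p\nmid aA$, then $\nu\in\ZZ_p$ whenever $v_p(w)\ne0$. Take
$w_2=\dots=w_k=p^{\pm1}$, with the sign chosen so that $v_p(w_1)\ne0$.
\item If $p\nmid a$ and $p\mid A$, then $\nu\in\ZZ_p$ whenever
$v_p(w)\ge0$. Take $w_1=x$ and $w_2=\dots=w_k=1$.
\item If $p\mid a$ and $p\nmid A$, then $\nu\in\ZZ_p$ whenever
$v_p(w)\le0$. Make the same choice as in (2).
\item If $p\mid a$ and $p\mid A$, consider $w=b/B+\Delta s$ with
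$s\in\ZZ_p$. Then $\nu=B^2s/(1-ABs)\in\ZZ_p$. Take $w_2=\dots=w_k=b/B$. By
\eqref{eq13}, $w_1$ is also of this form.
\end{enumerate}
This proves \eqref{eq41}.

Since $a(A\nu_i+B)-A(a\nu_i+b)=\Delta$, at least one of $a\nu_i+b$ and
$A\nu_i+B$ has valuation at most $v_p(\Delta)$. So both have valuation at
most $v_p(\Delta)+|v_p(x)|+k$. Put
$$
e_p=v_p(M\Delta)+|v_p(x)|+k .
$$
Then $n\equiv\nu_i\pmod{p^{e_p}}$ implies $R(n)/w_i\in1+M\ZZ_p$.

For each $i$, the Chinese remainder theorem gives an integer $n_i$ that
satisfies these congruences for all $p\mid M$, with
$0\le n_i-n_0<\prod_{p\mid M}p^{e_p}$. The logarithm of this modulus is at
most $h(x)+O(1)$. As $R(n)$ is bounded for $n\ge n_0$, the product
$\sigma=R(n_1)\cdots R(n_k)$ has the required properties.
\end{proof}

Next we quote the theorem of Elliott and Kish \cite[Theorem 2]{EK17}, which
is restated in \cite{EK19}.

\begin{lemma}[Elliott--Kish]\label{lem42}
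Let $a',A'>0$ and $b',B'$ be integers with $\Delta'=a'B'-A'b'\ne0$, and put
$M=6\gcd(a',A')(a'A')^2|\Delta'|^3$. Suppose that a completely
multiplicative complex-valued function $\psi$ takes the same nonzero value
at $\frac{a'n+b'}{A'n+B'}$ for all but finitely many positive integers $n$.
Then there is a Dirichlet character modulo $M$ that agrees with $\psi$ at
all primes not dividing $M$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th3}]
We have seen that $\Sigma\subseteq\sL$. For the other assertion, choose
$n_*\ge n_0$ such that $b_*=an_*+b$ is prime to $A$ and $B_*=An_*+B$ is
prime to $a$. This is possible by the Chinese remainder theorem. Indeed, a
prime dividing exactly one of $a,A$ excludes one residue class, and by
\eqref{eq12} a prime dividing both excludes none. With this choice
$1/R(n_*)\in\sL$.

Put
$$
Q=aAb_*B_*|\Delta|,\qquad\alpha=aB_*Q,\qquad\beta=Ab_*Q .
$$
Then $\alpha-\beta=\Delta Q$. So $\alpha$, $\beta$ and $\alpha-\beta$ all
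have the same prime divisors as $Q$, and \S\S2--3 apply. Moreover
\begin{equation}\label{eq42}
R(n_*+b_*B_*Qt)=R(n_*)\,g(t)\qquad(t\ge0).
\end{equation}

Let $\Gamma_0\subseteq G$ be the group generated by the $g(t)$, and let $M$
be the modulus given by Lemma~\ref{lem42} for these ratios. By that lemma,
every character of $\QQ_{>0}$ that is trivial on $\Gamma_0$ is trivial on
$U_M$. The characters of the abelian group $\QQ_{>0}/\Gamma_0$ separate its
points. Hence $U_M\subseteq\Gamma_0$.

Lemma~\ref{lem41}, applied to $1/R(n_*)$, gives $\sigma_*\in\Sigma$ such
that $\rho:=R(n_*)\sigma_*$ lies in $U_M$. Thus $\rho\in G$ and $\rho>1$.
By \eqref{eq42},
\begin{equation}\label{eq43}
\rho\,g(t)\in\Sigma\quad\mbox{for all }t\ge0,\qquad
\mbox{and in particular }\rho\in\Sigma .
\end{equation}

Now let $x\in\sL$, and take $\sigma$ from Lemma~\ref{lem41}. Then
$x/\sigma\in\Gamma_0$ and $\Phi(x/\sigma)\ll\Phi(x)$. By Lemma~\ref{lem32}
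there are $e\in\ZZ$ and $k\ll\Phi(x)$ with
$$
x=\sigma\rho^e\prod_{i=1}^kg(t_i)
=\sigma\rho^{e-k}\prod_{i=1}^k\big(\rho\,g(t_i)\big).
$$
Taking logarithms gives $(e-k)\log\rho=\log x+O(\Phi(x))$. If
$\log x\ge C\Phi(x)$ with $C$ large enough, then $e\ge k$, and
\eqref{eq43} shows that $x\in\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Take
\begin{equation}\label{eq44}
R(n)=\frac{T_q(2n+1)}{2n+1}=\frac{qn+(q+1)/2}{2n+1}.
\end{equation}
Then \eqref{eq12} holds with $\Delta=-1$, so $D=1$. Thus $\sL$ consists of
the fractions with numerator prime to $q$ and odd denominator. The first
assertion is Theorem~\ref{th3} with $n_0=0$.

For integers $n$ we have $\Phi(n)=o(\log n)$. So all large integers prime
to $q$ lie in $\sW_q^0$. For $q=3$ this gives the counting function, and
shows that $e(p)=0$ for large $p$.

Finally, $5$ is not a Wooley integer \cite[Example 2.2]{La06}, although all
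large powers of $5$ are. Let $i\ge2$ be the least exponent such that $5^i$
is a Wooley integer. Let $j$ be the least such exponent not divisible by
$i$. Then $5^i$ and $5^j$ are distinct irreducible Wooley integers, and
$(5^i)^j=(5^j)^i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Every generator of $\sS_q$ has denominator prime to $q$, and hence so does
every element. For the converse, take $R$ as in \eqref{eq44}. Choose
$n_0\ge0$ so that no generator $1/R(n)$ with $n\ge n_0$ has been discarded,
and let $\Sigma$ and $C$ be as in Theorem~\ref{th3}.

Let $x=u/v$ be in lowest terms, with $v$ prime to $q$. For a large constant
$C_1$, let $e$ be the least integer with
$$
e\log2\ge\log u+C_1\Phi(x).
$$
Since $2^e\ge u$, the fraction $x'=2^e/x$ has odd denominator. Its
numerator is prime to $q$, so $x'\in\sL$. Also $\log x'\ge C_1\Phi(x)$.

We have $h(x')+3\ll C_1(h(x)+3)$, and hence $\Phi(x')\ll C_1^{2/3}\Phi(x)$,
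with absolute implied constants. So $\log x'\ge C\Phi(x')$ if $C_1$ is large
enough, and then $x'\in\Sigma$. This gives
\begin{equation}\label{eq45}
x=2^e\prod_{i=1}^s\frac1{R(n_i)},\qquad n_i\ge n_0,
\end{equation}
which is a product of the remaining generators.

If $x=n$ is an integer, then $e=\log_2n+O(\Phi(n))$ and
$\log x'\ll\Phi(n)$. Each $R(n_i)$ exceeds $3/2$, so $s\ll\Phi(n)$. Thus
\eqref{eq45} has $\log_2n+O(\Phi(n))$ factors. No generator of $\sS_q$
exceeds $2$, so every representation of $n$ has at least $\log_2n$ factors.
\end{proof}

%
%
\section{Concluding Remarks}

The size condition in Theorem~\ref{th2} cannot be replaced by a condition
of the form $x\ge C$. The elements of $\sW_q^0$ below a given bound are
products of boundedly many terms of a convergent sequence, so they have
countable closure. The fractions with numerator prime to $q$ and odd
denominator, on the other hand, are dense in the positive reals.

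We have not determined the smallest function that can replace $\Phi$, nor
the true order of the error term in Theorem~\ref{th1}. The exponent $11$
was not optimized. The additive analogue is the problem of writing
$u/v<1$ as a short sum of unit fractions. There Vose \cite{Vo85} obtained
$O(\sqrt{\log v})$ terms, and a recent preprint \cite{OA26} obtains
$O(\log\log v)$. Our method stops at the square root. Lemma~\ref{lem21}
needs $y$ to be larger than $r^2$, while the cancellation in
Lemma~\ref{lem31} needs $y$ to be smaller than the height.

We have not computed the constant $C$. It remains to list the finitely many
positive integers prime to $3$ that are not Wooley integers. Finally, the
products constructed here do not follow orbits of $T_q$, and they give no
information on the $3x+1$ conjecture itself.

\end{document}
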